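# Majorana neutrino masses from transition magnetic moments at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transition magnetic moment contributes to the Majorana mass matrix through two dimension-seven operators. The SU(2) dipole does so at one loop. The hypercharge dipole starts at two loops, where only its leading logarithm is known. We compute this two-loop contribution in closed form, including the single logarithm and the finite part. For new physics at 1 TeV it exceeds the leading logarithm by 39%, and is about twice the original estimate. We then derive the optimal naturalness bound on the moment for an arbitrary mixture of the two dipoles.

## 1 Introduction

How large can a transition magnetic moment be, given the observed neutrino masses? If the new physics is heavy, part of the answer is independent of the model, because Standard Model (SM) loops turn the moment into a mass.

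Davidson, Gorbahn and Santamaria [1] computed the one-loop logarithm induced by the SU(2) dipole $O_W$, and obtained $\mu_{e\tau}\lesssim10^{-13}\mu_{\rm Bohr}$ for hierarchical masses. This bound does not apply to a moment generated by the hypercharge dipole $O_B$, whose two-loop effect they estimated. Bell et al. [2] also estimated it, and added a dimensional estimate of the threshold correction at the new physics scale $\Lambda$.

The one-loop renormalization group equations (RGEs) at dimension seven have since been completed [3–5] and solved numerically [6]. They fix the $L^2$ term of the $O_B$ contribution, where $L=\ln(\Lambda^2/m_W^2)$. Two-loop masses have been calculated for some four-fermion operators [7], but to our knowledge not for a dipole.

Here we calculate the whole $O_B$ contribution at its first non-vanishing order. The result replaces $L^2$ by $L^2+0.475L+7.42$, and includes a two-loop anomalous dimension. It also lets us drop the assumption that only one dipole is present.

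The rest of this section identifies the diagrams. Section 2 fixes the notation and recalls existing limits. Section 3 contains the calculation, and section 4 the bounds.

### 1.1 diagrams

The moment is antisymmetric in flavour and the mass is symmetric [8]. A diagram can therefore contribute only if it depends on the charged lepton mass $m_\alpha$ or $m_\beta$ of an open lepton line.

In unitary gauge $O_B$ contains only neutrinos, the Higgs boson, the photon and the $Z$. Closing its gauge line takes one loop, which is flavour blind. To produce a charged lepton, the second loop must be a $W$ emitted and reabsorbed on the same side of the dipole vertex. A $W$ loop on an external leg multiplies the one-loop amplitude, which vanishes. Three diagrams remain on each side:

- the neutral boson ends on the charged lepton inside the $W$ loop;
- it ends on the $W$;
- it ends on the neutrino, and the $W$ loop corrects the internal neutrino propagator.

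All other two-loop diagrams, including tadpoles and closed fermion loops, are flavour blind and cancel. In particular, the Higgs and top masses do not appear.

## 2 notation, bounds and expectations

We take $D_\mu=\partial_\mu-ig'YB_\mu-igT^aW^a_\mu$ and $\langle H^0\rangle=v/\sqrt2$. The charged lepton Yukawa couplings $y_\alpha$ are diagonal. With $N_\alpha=\epsilon^{ij}\ell^i_\alpha H^j$, the operators are

$$
\begin{aligned}
O_B&=N_\alpha^TC\sigma^{\mu\nu}N_\beta\,B_{\mu\nu},&
O_W&=N_\alpha^TC\sigma^{\mu\nu}(\ell_\beta\,\epsilon\tau^aH)\,W^a_{\mu\nu},\\
O_5&=N_\alpha^TCN_\beta,&O_7&=O_5\,H^\dagger H .
\end{aligned}\tag{1}
$$

The Lagrangian contains $\sum_iC_i^{\alpha\beta}O_i+{\rm h.c.}$, with $C_B$ and $C_W$ antisymmetric. As in [1], we suppose that these are the relevant operators generated at $\Lambda$. At low energy,

$$
\mathcal L=-\tfrac12m_{\alpha\beta}\,\nu_\alpha^TC\nu_\beta+\tfrac12\mu_{\alpha\beta}\,\nu^T_\alpha C\sigma^{\mu\nu}\nu_\beta F_{\mu\nu}+{\rm h.c.}\tag{2}
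$$

At tree level $m=\hat m$ and $\mu=\mu^B+\mu^W$, where

$$
\hat m=-v^2C_5-\tfrac12v^4C_7,\qquad \mu^B=v^2c_WC_B,\qquad\mu^W=-v^2s_WC_W .\tag{3}
$$

Coefficients are defined in $\overline{\rm MS}$ at a scale $Q$. From now on $L=\ln(Q^2/m_W^2)$, $z=m_Z^2/m_W^2$ and $\Delta m^2=m_\beta^2-m_\alpha^2$.

We use the following from the one-loop RGEs [4]:

$$
16\pi^2\frac{dC_W}{d\ln Q}\supset3gg'C_B,\qquad
16\pi^2\frac{dC_7^{\alpha\beta}}{d\ln Q}\supset-6g\,(y_\beta^2-y_\alpha^2)\,C_W^{\alpha\beta}.\tag{4}
$$

Apart from $O_W$, the operator $O_B$ mixes at one loop only into itself and into four-fermion operators.

### 2.1 Phenomenological bounds

XENONnT limits the effective moment of solar neutrinos to $6.4\times10^{-12}\mu_{\rm Bohr}$ [9]. Red giant cooling gives about $1.2\times10^{-12}\mu_{\rm Bohr}$ [10]. In the normalization (2), these constrain combinations of the $2\mu_{\alpha\beta}$.

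### 2.2 Dimensional analysis

The one-loop mass per unit moment, and the cost of the second loop, are set by

$$
\kappa=\frac{3g^2\Delta m^2}{16\pi^2e},\qquad\eta=\frac{3g'^2}{64\pi^2}.\tag{5}
$$

We take $m_W=80.37$ GeV, $m_Z=91.188$ GeV, $g^2=4\sqrt2G_Fm_W^2$ and $g'^2=(z-1)g^2$. Then $\eta=5.82\times10^{-4}$, and for $\beta=\tau$ one has $\kappa\times10^{-12}\mu_{\rm Bohr}=0.0250$ eV.

Loop momenta of order $\Lambda$ also contribute to $\hat m(\Lambda)$, by an amount that depends on the model [2, 11]. The calculable quantity is

$$\delta m(Q)=m-\hat m(Q).$$

A naturalness bound requires $|\delta m_{\alpha\beta}|\le M$, with $M$ of the order of the observed $|m_{\alpha\beta}|$.

## 3 two-loop contributions

We work in Euclidean space in $d=4-2\varepsilon$ dimensions, with anticommuting $\gamma_5$ and external neutrinos of zero momentum. We set $m_W=1$, and write

$$n=d-1,\qquad\omega=d-2,\qquad\int_q=e^{\gamma_E\varepsilon}\int\frac{d^dq}{\pi^{d/2}}.$$

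Each loop carries a factor $e^{\varepsilon L}/16\pi^2$, which we restore when renormalizing.

The fermion propagator is $1/(i\slashed p+m)$, and a gauge vertex is $i\gamma_\nu$ times the coupling. The $W$ propagator is $D_{\mu\rho}(q)=(\delta_{\mu\rho}+q_\mu q_\rho)/(q^2+1)$, and $\sigma^{\mu\nu}F_{\mu\nu}$ becomes $-i\gamma_\mu\gamma_\nu F_{\mu\nu}$.

If a lepton line absorbs momentum $k$ from the dipole, with $x=k^2$, the Dirac structure is

$$
-[\slashed k,\gamma_\nu](-i\slashed k)(i\gamma_\nu)=2nx .\tag{6}
$$

Only the part of the absorption vertex transverse to $k$ contributes.

### 3.1 the SU(2) dipole

For a pair of flavours, the charged part of $C_WO_W$ is

$$-\frac{v^2}{\sqrt2}C_W^{\alpha\beta}\left[\nu_\alpha^TC\sigma^{\mu\nu}W^+_{\mu\nu}e_\beta-(\alpha\leftrightarrow\beta)\right].$$

Using (6), and keeping the first order in the squared lepton masses,

$$
\delta m=v^2C_W\,ng\int_k\left[\frac{x}{(x+m_\beta^2)(x+1)}-(\beta\to\alpha)\right]
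=v^2C_W\,ng\,\Delta m^2A ,\tag{7}
$$

where $A=\int_q(q^2+1)^{-1}=e^{\gamma_E\varepsilon}\Gamma(\varepsilon-1)$. After subtraction this is $\kappa\mu^W(L+\frac13)$. The logarithm agrees with [1] and with (4).

### 3.2 the hypercharge form factor

The field $B$ propagates as a photon or a $Z$. It reaches a particle of hypercharge $Y$ and electric charge $Q_f$ with strength

$$
g'\left[\frac{c_W^2Q_f}{x}-\frac{T^3-s_W^2Q_f}{x+z}\right]=\frac{g'}{x+z}\left(Y+\frac{Q_f}{x}\right).
$$

The last bracket is $-\frac12$ for the neutrino and $1/x$ for the $W^+$. For the charged leptons it is $Y_L=-\frac12-\frac1x$ and $Y_R=-1-\frac1x$.

Let $p=q+k$, $a=q^2$ and $b=p^2$. For a charged lepton of mass $m_\ell$, the three subdiagrams of section 1.1 are

$$
\begin{aligned}
\Gamma_e\,\gamma_\nu&=\frac{g^2}2\int_q\frac{\gamma_\mu(Y_L\,\slashed p\gamma_\nu\slashed q-Y_R\,m_\ell^2\gamma_\nu)\gamma_\rho\,D_{\mu\rho}(q)}{(a+m_\ell^2)(b+m_\ell^2)},\\
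\Gamma_W\gamma_\nu&=-\frac{g^2}{2x}\int_q\frac{\gamma_\sigma\slashed q\gamma_\tau\,D_{\sigma\mu}(p)V_{\mu\rho\nu}D_{\rho\tau}(q)}{a+m_\ell^2},\\
\Sigma\,\slashed k&=-\frac{g^2}2\int_q\frac{\gamma_\mu\slashed p\gamma_\rho\,D_{\mu\rho}(q)}{b+m_\ell^2}.
\end{aligned}\tag{8}
$$

Here the index $\nu$ is transverse to $k$, the inverse neutrino propagator is $i\slashed k(1+\Sigma)$, and

$$V_{\mu\rho\nu}=(p+q)_\nu\delta_{\mu\rho}-(q-k)_\mu\delta_{\nu\rho}-(p+k)_\rho\delta_{\mu\nu}.$$

Write the $O(m_\ell^2)$ term of $\Gamma_e+\Gamma_W+\frac12\Sigma$ as $\frac12g^2m_\ell^2\,r(x)$. The two sides of the dipole enter with opposite signs, so (6) gives

$$
\delta m=-v^2C_B\,g'g^2\Delta m^2\,nJ,\qquad J=\int_k\frac{r(x)}{x+z}.\tag{9}
$$

We may expand in $m_\ell^2$ under the integrals. Regions in which a charged lepton has momentum of order $m_\ell$ start at $O(m_\ell^4)$. The region with only the photon and neutrino soft is scaleless.

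Averaging over the transverse directions of $q$ gives

$$q_\nu\slashed q\to t\gamma_\nu,\qquad\slashed p\gamma_\nu\slashed q\to(2t-p\cdot q)\gamma_\nu,\qquad t=\frac1n\left[a-\frac{(q\cdot k)^2}x\right].$$

Then $r=Y_Lr_L+Y_Rr_R+r_W/x+\frac12r_\Sigma$, with

$$
\begin{aligned}
r_L&=-\int_q\frac{(a+b)\,[\,\omega(p\cdot q-2t)+a\,p\cdot q\,]}{a^2b^2(a+1)},\\
r_R&=\int_q\frac{\omega+a-2t}{ab\,(a+1)},\\
r_W&=-\int_q\frac{2\omega t+2a+q\cdot k-(2+x)at+(a-x)\,p\cdot q+a(b-x)}{a^2(a+1)(b+1)},\\
r_\Sigma&=-\int_q\frac{(\omega+a)\,p\cdot k-2\,(p\cdot q)(q\cdot k)}{x\,b^2(a+1)} .
\end{aligned}\tag{10}
$$

These reduce to $A$ and the bubbles

$$
B_0=\int_q\frac1{ab},\qquad B_1=\int_q\frac1{a(b+1)},\qquad B_2=\int_q\frac1{(a+1)(b+1)}.
$$

Let $T_j$ be $B_j$ with $t$ in the numerator, and let $E=(A+B_1)/x$. Cancelling numerators against propagators gives

$$
4nT_0=-xB_0,\qquad4nT_1=A-(x+2)B_1-E,\qquad4nT_2=2A-(x+4)B_2 .
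$$

Integration by parts [12] removes the squared massless propagators:

$$
\int_q\frac{q\cdot k}{a^2b}=-\varepsilon B_0,\qquad\int_q\frac t{a^2b}=\frac{B_0}4,\qquad\int_q\frac t{a^2(b+1)}=\frac{B_1-E}4,
$$

$$
U\equiv\int_q\frac{q\cdot k}{a^2(b+1)}=-\varepsilon B_1-\frac{(1-\varepsilon)A+(1-2\varepsilon)B_1}{x+1}.
$$

We also use partial fractions, the substitution $q\leftrightarrow-p$, and the identity

$$a\,p\cdot k-2(p\cdot q)(q\cdot k)=x\,p\cdot q-b\,p\cdot k+xb.\tag{11}$$

The result is

$$
\begin{aligned}
r_L={}&-\omega(\omega-1)B_0-\tfrac\omega2(B_1-E)-2\omega(T_0-T_1)\\
&+(\omega-1)\left[U+\tfrac32B_1+\tfrac x2(B_1-B_0)-\tfrac12A\right],\\
r_R={}&\omega B_0-(\omega-1)B_1-2(T_0-T_1),\\
r_W={}&-\tfrac\omega2(B_1-E)+(2n+x)(T_1-T_2)+(x-1)U\\
&+\tfrac x2(x+4)(B_1-B_2)+\tfrac x2(A+B_1)+A-B_1,\\
r_\Sigma={}&\left(\tfrac\omega x-1\right)U-\tfrac32B_1+\tfrac12E .
\end{aligned}\tag{12}
$$

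Collecting terms, $r=f_0B_0+f_1B_1+f_2B_2+f_AA$, where

$$
\begin{aligned}
f_0&=-\Big(\frac\varepsilon2+\frac1{4n}\Big)x-1-2\varepsilon+2\varepsilon^2-\frac{4\varepsilon(1-\varepsilon)}x,\\
f_1&=\frac{1+\varepsilon}2x+\frac52-\varepsilon^2-\frac{(1-\varepsilon)(1+2\varepsilon)}{2x}-\frac{1-2\varepsilon}{x+1},\\
f_2&=\Big(\frac1{4n}-\frac12\Big)x+\frac1n-\frac32+\frac2x,\\
f_A&=\frac{1-\varepsilon}2-\frac1{2n}+\frac{(1-\varepsilon)n}{2x}-\frac{1-\varepsilon}{x+1}.
\end{aligned}\tag{13}
$$

In four dimensions $r\to-4/x$ at small $x$, so $J$ is infrared finite. At large $x$, $r\to-\frac12$. This is the quadratic sensitivity to $\Lambda$ anticipated in [2].

### 3.3 the second loop

Define $I_j(z)=\int_kB_j/(x+z)$. These two-loop vacuum integrals are known [13]:

$$
I_j(z)=\mathcal N\left[-\frac{j+z}{2\varepsilon^2}+\frac{z\ln z}\varepsilon-\frac z2\ln^2z+\Phi_j+O(\varepsilon)\right].\tag{14}
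$$

The normalization is $\mathcal N=e^{2\gamma_E\varepsilon}\Gamma^2(1+\varepsilon)/[(1-\varepsilon)(1-2\varepsilon)]$. For $0<z<4$,

$$
\begin{aligned}
\Phi_0&=-z\left(\tfrac12\ln^2z+\tfrac{\pi^2}6\right),\qquad\Phi_1=(z-1)\,{\rm Li}_2(1-z),\\
\Phi_2&=2\sqrt{z(4-z)}\;{\rm Cl}_2\!\left(2\arcsin\tfrac{\sqrt z}2\right).
\end{aligned}
$$

We split each $f_j/(x+z)$ into partial fractions and drop scaleless integrals. The integrals without the $Z$ propagator are

$$\int_kB_2=A^2,\qquad\int_k\frac{B_1}x=I_0(1),\qquad\int_k\frac{B_2}x=\int_k\frac{B_1}{x+1}=I_1(1).$$

Since $I_1(1)=-\mathcal N/\varepsilon^2=-(1-\varepsilon)A^2/(1-2\varepsilon)$, the two terms that retain the denominator $x+1$ cancel. This leaves

$$
\begin{aligned}
J={}&\sum_{j=0}^2f_j(-z)I_j(z)+\left[z^{1-\varepsilon}f_A(-z)+\frac1{4n}-\frac12\right]A^2\\
&+\frac2zI_1(1)-\frac{(1-\varepsilon)(1+2\varepsilon)}{2z}I_0(1).
\end{aligned}
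$$

Expanding in $\varepsilon$,

$$
J=\mathcal N\left[-\frac3{4\varepsilon^2}+\frac{4+z}{4\varepsilon}+\frac54-\frac z3+\frac{3-5z}6\ln z+\frac{\pi^2}{12z}+\Phi\right],\tag{15}
$$

$$
\Phi=\Big(\frac z{12}-1\Big)\Phi_0+\Big(\frac52-\frac z2+\frac1{2z}+\frac1{z-1}\Big)\Phi_1+\Big(\frac{5z}{12}-\frac76-\frac2z\Big)\Phi_2 .
$$

It remains to add the one-loop counterterm diagrams.

- The counterterms of $C_B$ and of the SM parameters multiply a vanishing one-loop amplitude.
- Four-fermion counterterms, including evanescent ones, close into a loop with a single fermion propagator. They are flavour blind or of order $m_\ell^4$.
- Two-fermion counterterms contain at most two Dirac matrices and need no evanescent operators. Those that vanish by the equations of motion do not contribute on shell.

Only $C_W^{\rm bare}=C_W+3gg'C_B/(32\pi^2\varepsilon)$, inserted in (7), is left. In units of $v^2C_Bg'g^2\Delta m^2/(16\pi^2)^2$, its sum with (9) is

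$$
n\left[-e^{2\varepsilon L}J+\frac{3e^{\varepsilon L}A}{2\varepsilon}\right]
=-\frac9{4\varepsilon^2}+\frac{3(1-z)}{4\varepsilon}+\frac94\left(L^2+c_1L+c_0\right).\tag{16}
$$

The poles are local and renormalize $\hat m$. Our main result follows:

$$
\boxed{\;m_{\alpha\beta}=\hat m_{\alpha\beta}(Q)+\kappa\left[\mu^W_{\alpha\beta}(Q)\left(L+\tfrac13\right)+\eta\,\mu^B_{\alpha\beta}\left(L^2+c_1L+c_0\right)\right]\;}\tag{17}
$$

with

$$
c_1=\frac23(2-z),\qquad c_0=\frac49\left[-1-\frac{3z}4+\frac{5z-3}2\ln z-\frac{\pi^2}{4z}-3\Phi\right].\tag{18}
$$

At $z=1.2873$ one has $\Phi=-6.715$, so $c_1=0.475$ and $c_0=7.42$.

Each coefficient in (17) is kept to its first non-vanishing loop order. We neglect relative corrections of order $m_\tau^2/m_W^2$, and those with a further SM loop.

The single pole in (16) gives the two-loop anomalous dimension of the combination that enters the mass:

$$
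(16\pi^2)^2\left[\frac{dC_7^{\alpha\beta}}{d\ln Q}+\frac2{v^2}\frac{dC_5^{\alpha\beta}}{d\ln Q}\right]\supset-3g'^3\,(y_\beta^2-y_\alpha^2)\,C_B^{\alpha\beta}.\tag{19}
$$

The term of order $g'g^2y^2$, which power counting allows, vanishes.

### 3.4 checks

**Gauge independence.** In 't Hooft–Feynman gauge the $q_\mu q_\rho$ parts of the $W$ propagators are absent. Goldstone diagrams appear instead, including those with a charged Goldstone boson at the dipole vertex. Their contribution to $r$ is

$$
\int_q\left[\frac{Y_R(a-2t)+Y_L\,p\cdot k}{ab(a+1)}+\frac{q\cdot k}{2xb(a+1)}+\frac1{2a(a+1)}+\frac{(x+2)at+(x+1)(2a+q\cdot k)}{x\,a^2(a+1)(b+1)}\right].
$$

By (11) and $q\leftrightarrow-p$, this equals the contribution of the $q_\mu q_\rho$ parts to (10), for every $x$ and $d$.

**Ward identity.** Omit the non-analytic bubble $B_0$ and let $x\to0$. Then (12) gives $r_L+r_R=r_W=r_\Sigma=n(6-d)A/d$, as required for a neutral particle.

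**Finiteness.** At $\varepsilon=0$, $f_0+f_1+f_2=f_A$. The form factor $r$ therefore has no pole.

**Known RGEs.** The calculation of $J$ does not use (4). The terms $\ln z/\varepsilon$ cancel within (15). The term $L/\varepsilon$ cancels in (16) only for the published coefficient $3gg'$. The remaining double pole is the one predicted by the product of the two entries in (4).

## 4 Discussion

### 4.1 observed parameters of the light $\nu$ sector

The mass matrix obeys $|m_{\alpha\beta}|\le\sum_i|U_{\alpha i}U_{\beta i}|m_i$. For normal ordering with a negligible lightest mass, oscillation data [14] give approximately $m_2=0.0087$ eV, $m_3=0.050$ eV, $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$ and $\sin^2\theta_{23}=0.5$. Then $|m_{e\tau}|\lesssim0.009$ eV for all phases. We keep $M$ explicit so that other spectra can be used.

### 4.2 the magnetic moment contribution

There are three cases. Let $L_\Lambda=\ln(\Lambda^2/m_W^2)$.

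**1. Only $O_W$ is generated at $\Lambda$.** Then $|\mu|\le M/[\,|\kappa|(L_\Lambda+\frac13)]$. This is the bound of [1], with a small finite correction.

**2. Only $O_B$ is generated at $\Lambda$.** Then

$$
|\mu|\le\frac{M}{|\kappa|\,\eta\,(L_\Lambda^2+c_1L_\Lambda+c_0)}.\tag{20}
$$

At 1 TeV the last factor is 35.2. The leading logarithm gives 25.4, and the estimate of [1] corresponds to $\frac23L_\Lambda^2=16.9$.

**3. Both are generated, in an arbitrary complex ratio.** A value of $\mu^W$ of order $\eta L_\Lambda\mu^B$ can now make $\delta m(\Lambda)$ vanish. Neither bound above then applies. However, this cancellation cannot persist at other scales. We therefore require

$$
|\delta m(Q)|\le M\qquad\text{for all }m_W\le Q\le\Lambda.\tag{21}
$$

By (4), $\mu^W(Q)=\mu^W(m_W)-2\eta L\mu^B$. With $u=L+\frac13$, eqn (17) becomes

$$
\delta m(u)=\kappa\left[\xi u+\eta\mu^B(\tilde c-u^2)\right],\tag{22}
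$$

where $\xi=\mu^W(m_W)+c_1\eta\mu^B$ and $\tilde c=c_0-\frac13c_1+\frac19=7.37$. The unknown $\xi$ drops out of the combination

$$
u_\Lambda\,\delta m(u)-u\,\delta m(u_\Lambda)=\kappa\eta\mu^B\,(u_\Lambda-u)(\tilde c+uu_\Lambda).
$$

By (21), the modulus of the left side is at most $(u+u_\Lambda)M$. The resulting inequality is strongest at

$$u_*=\sqrt{2(u_\Lambda^2-\tilde c)}-u_\Lambda,$$

which lies in the allowed range $[\frac13,u_\Lambda]$ for $\Lambda\ge0.56$ TeV. There it reads

$$
|\mu^B|\le\frac M{|\kappa|\,\eta\,\mathcal E},\qquad\mathcal E=\tilde c+u_*^2 .\tag{23}
$$

Next, apply (21) at $Q=\Lambda$ and use $\mathcal E+u_\Lambda^2-\tilde c=2u_*u_\Lambda$. This gives $|\xi|\le2u_*M/(|\kappa|\mathcal E)$. The total moment $\mu=\xi+(1-c_1\eta)\mu^B$ therefore satisfies

$$
\boxed{\;|\mu_{\alpha\beta}|\le\frac M{|\kappa|\,\eta\,\mathcal E}\,\big[1+(2u_*-c_1)\eta\big]\;}\tag{24}
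$$

for every mixture. The square bracket differs from one by less than 1% for $\Lambda\le10$ TeV, which is beyond our accuracy.

The bound is optimal under (21), by Chebyshev's equioscillation argument. Choose $\xi=2u_*\eta\mu^B$. Then

$$\frac{\delta m(u)}{\kappa\eta\mu^B}=\mathcal E-(u-u_*)^2 .$$

This is concave, positive at $u=0$, and equal to $\mathcal E$ at $u_*$ and $-\mathcal E$ at $u_\Lambda$. So (21) holds with (23) and (24) saturated. The extremal $\mu^W$ is loop suppressed relative to $\mu^B$. Two-loop corrections to the $O_W$ term are therefore of higher order in this bound.

At 1 TeV, $\mathcal E=8.78$. Leading logarithms alone would give $(\sqrt2-1)^2L_\Lambda^2=4.36$, so the new terms strengthen the bound by a factor of two.

The table lists the limits on $|\mu_{e\tau}|$ and $|\mu_{\mu\tau}|$, in units of $(M/{\rm eV})\,\mu_{\rm Bohr}$. For $\mu_{e\mu}$ they are weaker by a factor of 283.

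| source of the moment | $\Lambda=1$ TeV | $\Lambda=10$ TeV |
|---|---|---|
| $O_W$, logarithm of [1] | $7.9\times10^{-12}$ | $4.1\times10^{-12}$ |
| $O_W$, eqn (17) | $7.4\times10^{-12}$ | $4.0\times10^{-12}$ |
| $O_B$, logarithmic estimate of [2] | $2\times10^{-8}$ | $1\times10^{-8}$ |
| $O_B$, estimate of [1] | $4.1\times10^{-9}$ | $1.1\times10^{-9}$ |
| $O_B$, leading logarithm from [4] | $2.7\times10^{-9}$ | $7.4\times10^{-10}$ |
| **$O_B$, eqn (20)** | $2.0\times10^{-9}$ | $6.5\times10^{-10}$ |
| **any mixture, eqn (24)** | $7.8\times10^{-9}$ | $3.4\times10^{-9}$ |

The threshold estimate of [2] for $O_B$ is $4\times10^{-9}({\rm TeV}/\Lambda)^2$ in the same units. Eqn (20) is stronger below about 1.6 TeV. At higher scales the threshold generically dominates, but its size depends on the model.

For $M=0.009$ eV and $\Lambda=1$ TeV, the limits on $|\mu_{e\tau}|/\mu_{\rm Bohr}$ in the three cases are $7\times10^{-14}$, $2\times10^{-11}$ and $7\times10^{-11}$. Only the first is stronger than the limits of section 2.1.

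These are naturalness bounds. They refer to the $\overline{\rm MS}$ parameter $\hat m$, and can be evaded by cancellations against $\hat m$ or against other lepton-number-violating operators. Eqn (17) itself does not depend on a naturalness criterion.

### 4.3 summary

The mass induced by the hypercharge dipole comes from three two-loop diagrams. Eqns (17) and (18) give it in closed form, and eqn (19) gives the associated anomalous dimension. The contribution of each dimension-seven dipole is thus complete at its leading loop order.

No mixture of the two dipoles keeps $\delta m$ zero over a range of scales. Eqn (24) is the optimal bound that follows, and it applies to the magnetic moment whichever dipole generates it.
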